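\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathtools,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{openproblem}{Open Problem}

\newcommand\ftwo{\mathbb{F}_{2}}

\title{Flats and Extensions of Quadratic APN Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beierle, Leander and Perrin described the quadratic APN functions with maximum linearity by a condition on the ortho-derivative of a function in one variable fewer. We give a short proof of their theorem. It consists of adding up the function over four points, and it gives necessity and sufficiency at once. We also obtain their normal form from a single choice of coordinates, which makes the whole characterization a matter of elementary linear algebra.
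\end{abstract}

\section{Introduction}
Let $G \colon \ftwo^n \to \ftwo^n$ have algebraic degree at most 2. Any two linear mappings $L \colon \ftwo^n \to \ftwo^n$ and $\ell \colon \ftwo^n \to \ftwo$ define an extension of $G$ by one variable, namely
\begin{equation}
\label{eq:T}
T \colon \ftwo^n \times \ftwo \to \ftwo^n \times \ftwo, \qquad
T(x,y) = \begin{pmatrix} G(x) \\ 0 \end{pmatrix} + y \begin{pmatrix} L(x) \\ \ell(x) \end{pmatrix}.
\end{equation}
Beierle, Leander and Perrin~\cite[Thm.~1]{BLP} proved that $T$ is APN exactly when $G$ is APN and its ortho-derivative $\pi_G$ satisfies $\langle \pi_G(\alpha), L(\alpha) \rangle = 1$ on the non-zero elements of $\ker \ell$. Up to EA-equivalence, all quadratic APN functions on $\ftwo^{n+1}$ with linearity $2^n$ have the shape~\eqref{eq:T}. For given $G$ and $\ell$, the theorem therefore reduces the search for them to a system of linear equations in $L$.

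In Section~\ref{sec:main}, we prove this theorem for every $n$. Rather than counting the solutions of $T(z) + T(z+a) = b$ for each kind of direction $a$, we sum $T$ over a two-dimensional affine subspace. One formula covers all such subspaces, and the two conditions of the theorem can be read off from it.

In Section~\ref{sec:normal}, we show how to bring a quadratic APN function with linearity $2^n$ into the shape~\eqref{eq:T}, with $L$ being the identity from the start. This gives the characterization in its sharpest form~\cite[Thm.~3]{BLP}. No result of~\cite{BLP} is used in our proofs. We do not revisit the computer search by which~\cite{BLP} deduces from the theorem that dimension eight has exactly four such functions up to EA-equivalence.

\subsection{Related Work}
The proof in~\cite{BLP} treats the directions $(\alpha,0)$ and $(\alpha,1)$ separately, and splits each case according to the last coordinate of the unknown. For the directions $(\alpha,1)$, it introduces a family of auxiliary mappings and shows them to be injective by means of second derivatives. Extensions by one variable were studied independently by Kalgin and Idrisova~\cite{KI}, and their link with maximum linearity goes back to Carlet~\cite[Remark~12]{Carlet18}. The theorem was applied to Gold functions and switched cube functions in~\cite{BC}.

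The closest later work we know of is by Taniguchi, Polujan, Pott and Arshad~\cite[Thm.~2.10 and Prop.~2.11]{TPPA}. They determine when two functions on complementary hyperplanes combine to an APN function, and the theorem of~\cite{BLP} can be derived from their criterion by specialization. Their proof also goes direction by direction. It has one argument for necessity and four cases, each with two subcases, for sufficiency.

The tools we use are known, and our contribution is only the shorter route. The description of APN functions by sums over four points is classical; see~\cite{flats} for a systematic study. Charpin and Kyureghyan~\cite{CK} showed that the APN property needs to be tested only in the directions of one hyperplane. The first step of our proof expresses the same idea, although we do not need to invoke their result.

\section{Notation and Preliminaries}
We write $\langle \cdot,\cdot \rangle$ for the standard inner product on $\ftwo^m$ and $b^\perp$ for $\{v \mid \langle b,v \rangle = 0\}$. A function $F \colon \ftwo^m \to \ftwo^m$ is \emph{APN} if $F(z) + F(z+a) = b$ has at most two solutions $z$ for all $a \neq 0$ and all $b$.

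A \emph{flat} is a set of four distinct points with sum zero or, equivalently, the union of two different pairs $\{z,z+a\}$ and $\{z',z'+a\}$ with $a \neq 0$. These two pairs solve the above equation for the same $b$ precisely when the four values of $F$ add up to zero. So the definition can be restated as
\begin{equation}
\label{eq:flat}
F \text{ is APN} \quad \Longleftrightarrow \quad \sum_{z \in P} F(z) \neq 0 \ \text{ for every flat } P.
\end{equation}

If $F$ has algebraic degree at most 2, the mapping
\[ B_F(u,v) \coloneqq F(u+v) + F(u) + F(v) + F(0) \]
is bilinear and symmetric, and $B_F(u,u) = 0$. Suppose that $F$ is also APN and that $u \neq 0$. Then $B_F(u,\cdot)$ has kernel $\{0,u\}$, so its image is a hyperplane. The \emph{ortho-derivative}~\cite{CCP} assigns to $u$ the normal vector $\pi_F(u)$ of this hyperplane, i.e.,
\begin{equation}
\label{eq:ortho}
\{ B_F(u,v) \mid v \in \ftwo^m \} = \pi_F(u)^\perp.
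\end{equation}

\section{Quadratic APN Functions With Maximum Linearity}
\label{sec:main}
The following is~\cite[Thm.~1]{BLP}. The hypothesis $\ell \neq 0$ made there is not needed.

\begin{theorem}
\label{thm:main}
Suppose that $G \colon \ftwo^n \to \ftwo^n$ has algebraic degree at most 2 and that $L \colon \ftwo^n \to \ftwo^n$ and $\ell \colon \ftwo^n \to \ftwo$ are linear. For the function $T$ of Equation~\eqref{eq:T} to be APN, it is necessary and sufficient that
\begin{enumerate}
\item $G$ is APN, and
\item every non-zero $\alpha \in \ker \ell$ satisfies $\langle \pi_G(\alpha), L(\alpha) \rangle = 1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The last coordinates of the four points of a flat add up to zero, so they are equal in pairs. The flats of $\ftwo^n \times \ftwo$ are thus the four-element sets of the form
\[ P = \{ (x,y),\ (x+\alpha,y),\ (x',y'),\ (x'+\alpha,y') \}, \qquad \alpha \neq 0. \]
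Since $G(x) + G(x+\alpha) + G(x') + G(x'+\alpha) = B_G(\alpha,x) + B_G(\alpha,x')$, we have
\begin{equation}
\label{eq:sum}
\sum_{z \in P} T(z) = \begin{pmatrix} B_G(\alpha,x+x') \\ 0 \end{pmatrix} + (y+y') \begin{pmatrix} L(\alpha) \\ \ell(\alpha) \end{pmatrix}.
\end{equation}
By~\eqref{eq:flat}, $T$ is APN if and only if none of these sums is zero.

For $y = y'$, they are the sums of $(G,0)$ over the flats of $\ftwo^n$, so none is zero if and only if Condition~1 holds. Assume that it does. For $y \neq y'$, the points $x$ and $x'$ are arbitrary, so $B_G(\alpha,x+x')$ runs through $\pi_G(\alpha)^\perp$ by~\eqref{eq:ortho}. A zero sum then occurs if and only if some $\alpha \neq 0$ has $\ell(\alpha) = 0$ and $L(\alpha) \in \pi_G(\alpha)^\perp$, i.e., if and only if Condition~2 fails.
\end{proof}

\begin{remark}
A flat with $y \neq y'$ has the three directions $(\alpha,0)$, $(x+x',1)$ and $(x+x'+\alpha,1)$. An argument that goes through all directions meets this flat three times, whereas it only has to be examined once. This is why the injectivity argument of~\cite{BLP} has no counterpart above.
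\end{remark}

\begin{remark}
Equation~\eqref{eq:sum} also shows by how much $T$ fails to be APN. Let $G$ be APN and let Condition~2 be violated by exactly $N$ elements $\alpha$. For each of them, and for each of the $2^{n-1}$ pairs $\{x,x+\alpha\}$ at $y=0$, exactly one pair $\{x',x'+\alpha\}$ at $y'=1$ satisfies $B_G(\alpha,x+x') = L(\alpha)$. Hence $T$ sums to zero on exactly $2^{n-1}N$ flats.
\end{remark}

\subsection{A Direct Route to the Normal Form}
\label{sec:normal}
We now connect Theorem~\ref{thm:main} with linearity. The \emph{linearity} of a Boolean function $f$ on $\ftwo^m$ is $\max_a \lvert \sum_z (-1)^{f(z) + \langle a,z \rangle} \rvert$, and that of $F \colon \ftwo^m \to \ftwo^m$ is the largest linearity of a component $\langle b,F \rangle$ with $b \neq 0$. Two functions are \emph{EA-equivalent} if one arises from the other by composing with affine bijections on both sides and adding an affine function. This preserves the linearity and the properties of being quadratic and of being APN.

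We need one textbook fact on quadratic forms~\cite[Prop.~55]{CarletBook}. If $F$ has degree at most 2, then
\begin{equation}
\label{eq:radical}
\langle b,F \rangle \text{ has linearity } 2^{(m + \dim R_b)/2}, \quad \text{where } R_b \coloneqq \{ u \mid \langle b, B_F(u,v) \rangle = 0 \text{ for all } v \}.
\end{equation}
As the linearity is an integer, $\dim R_b$ has the same parity as $m$.

In~\cite{BLP}, the normal form below is reached in three stages: first the shape~\eqref{eq:T}, then a study of the ranks in a family of $2^{2n}$ replacements for $L$, and then a further change of variables. We choose all the coordinates at once.

\begin{proposition}
\label{prop:normal}
Let $n \geq 2$ and $\gamma \in \ftwo^n \setminus \{0\}$. Every quadratic APN function $F \colon \ftwo^{n+1} \to \ftwo^{n+1}$ with linearity $2^n$ is EA-equivalent to
\[ T_G(x,y) \coloneqq \begin{pmatrix} G(x) \\ 0 \end{pmatrix} + y \begin{pmatrix} x \\ \langle \gamma,x \rangle \end{pmatrix} \]
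for some $G \colon \ftwo^n \to \ftwo^n$ of algebraic degree at most 2.
\end{proposition}
\begin{proof}
By~\eqref{eq:radical}, some $b \neq 0$ has $\dim R_b = n-1$. Write $\ftwo^{n+1} = X \oplus \{0,e\}$ with $X = R_b \oplus \{0,d\}$. Because $B_F(d,d) = 0$, the form $\langle b,B_F \rangle$ vanishes on $X \times X$, so $\langle b,F \rangle$ is affine on $X$. Because $B_F(e,e) = 0$ and $e \notin R_b$, the linear form $\langle b, B_F(e,\cdot) \rangle$ is not zero on $X$. We can therefore choose a linear bijection $A \colon \ftwo^n \to X$ for which $D(x) \coloneqq B_F(e,Ax)$ satisfies $\langle b,D(x) \rangle = \langle \gamma,x \rangle$.

Since $F$ is APN and $e \notin X$, the mapping $D$ is injective. Its image and $b^\perp$ are two linear hyperplanes of $\ftwo^{n+1}$, so some vector $w$ lies in neither. Define a linear mapping $\rho \colon \ftwo^{n+1} \to \ftwo^n$ by $\rho(D(x)) = x$ and $\rho(w) = 0$. Its kernel is $\{0,w\}$ and $\langle b,w \rangle = 1$, so $M(v) \coloneqq (\rho(v), \langle b,v \rangle)$ is a linear bijection. Applying $M$ to
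\[ F(Ax + ye) = F(Ax) + y D(x) + y \big(F(e) + F(0)\big) \]
and putting $G \coloneqq \rho \circ F \circ A$, we get
\[ M\big(F(Ax+ye)\big) = T_G(x,y) + \begin{pmatrix} 0 \\ \langle b,F(Ax) \rangle \end{pmatrix} + y M\big(F(e)+F(0)\big). \]
The last two terms are affine in $(x,y)$.
\end{proof}

Together with Theorem~\ref{thm:main}, this gives~\cite[Thm.~3]{BLP} and its converse. For the converse, we use that the spaces $R_b$ of a quadratic APN function meet trivially. This observation is taken from B\'en\'eteau, Goluboff, K\"olsch and Vaghasiya~\cite[Sec.~II]{BGKV}, who build on Kyureghyan~\cite{Kyureghyan} and use it to rederive the Walsh spectrum found in~\cite[Thm.~4]{BLP}.

\begin{theorem}
\label{thm:characterization}
Let $n \geq 2$ and $\gamma \in \ftwo^n \setminus \{0\}$. Up to EA-equivalence, the quadratic APN functions on $\ftwo^{n+1}$ with linearity $2^n$ are exactly the functions $T_G$ for which $G$ is a quadratic APN function with $\langle \pi_G(\alpha),\alpha \rangle = 1$ for all $\alpha \in \gamma^\perp \setminus \{0\}$.
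\end{theorem}
\begin{proof}
A quadratic APN function with linearity $2^n$ is EA-equivalent to some $T_G$ by Proposition~\ref{prop:normal}. By Theorem~\ref{thm:main}, $G$ is APN and satisfies the stated condition. It is quadratic because an affine function in dimension $n \geq 2$ is not APN.

Conversely, for such a $G$, the quadratic function $T_G$ is APN by Theorem~\ref{thm:main}. Its last coordinate $y \langle \gamma,x \rangle$ has $R_b = \gamma^\perp \times \{0\}$, of dimension $n-1$. By~\eqref{eq:ortho}, a non-zero $u$ lies in $R_c$ for only one $c \neq 0$, namely $c = \pi_{T_G}(u)$. For $c \notin \{0,b\}$, we thus have $R_c \cap R_b = \{0\}$, so $\dim R_c < n+1$ and, by parity, $\dim R_c \leq n-1$. By~\eqref{eq:radical}, the linearity of $T_G$ is $2^n$.
\end{proof}

\section{Open Problems}
Our argument does not tell which functions $G$ satisfy the condition of Theorem~\ref{thm:characterization}. We are not aware of an answer to either of the following questions, both of which arise from~\cite{BLP}.

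\begin{openproblem}
Decide whether the condition can be met for some $n \geq 9$.
\end{openproblem}

\begin{openproblem}
Show that the case $n = 7$ leads to exactly four EA-equivalence classes of functions $T_G$ without relying on the computer classification of quadratic 7-bit APN functions~\cite{KI}.
\end{openproblem}

\end{document}
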